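\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pa}{\partial}
\newcommand{\pionealg}{\pi_1^{\mathrm{alg}}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\title[Campedelli surfaces in arbitrary characteristic]{Numerical Campedelli surfaces with torsion of order at least 9 in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, over an algebraically closed field of any characteristic, the minimal surfaces of general type with $K^2=2$ and $p_g=0$ whose torsion group has order at least 9. Those with torsion of order 9 form three families defined over $\Z$, which over $\C$ are the families of Mendes Lopes and Pardini. The only larger group is $\Z_2^4$. It occurs only in characteristic 2, for two explicit families of surfaces that do not lift to characteristic 0.

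We also prove that the algebraic fundamental group has order at most 9 in every characteristic, and determine when equality holds.
\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces of general type with $K^2=2$ and $p_g=q=0$ are called numerical Campedelli surfaces. Over $\C$, work of Beauville and Reid (\cite{Be}, \cite{Re2}) bounds the order of their algebraic fundamental group by 9, and hence also the order of the torsion subgroup $\Tors S$ of $\Pic S$. Mendes Lopes and Pardini (\cite{MP}) classified the complex surfaces that reach the bound. They found three families, called A, B1 and B2, of free quotients of cubic sections of threefolds of degree 6 in $\pp^7$. The complex case of order 8 is treated in \cite{MPR}. Here we find all numerical Campedelli surfaces with $|\Tors S|\ge 9$ over an algebraically closed field of any characteristic $p\ge0$ (Theorem~\ref{main}).

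More precisely, we write equations with integer coefficients for the three threefolds. We show that in every characteristic they give exactly the surfaces with $|\Tors S|=9$, and that the three families are nonempty, with 6, 7 and 6 moduli. The bound $|\Tors S|\le9$ holds for $p\ne2$, but it is false for $p=2$. There the sharp bound is 16, and the surfaces with $|\Tors S|>9$ form two further families, C1 and C2, both with torsion $\Z_2^4$.

Furthermore, the bound $|\pionealg(S)|\le9$ holds for all $p$. Equality holds exactly when $p\neq3$ and $S$ is of type A, B1 or B2 (Theorem~\ref{pi1}).

The proof in \cite{MP} studies the canonical map of the universal cover, using classification theorems of Konno and Fujita over $\C$. For $p=3$ the cover given by the torsion is inseparable and can be everywhere nonreduced, so we argue on the surface itself. Any two of the curves in the systems $|K+t|$, $t\in\Tors S$, meet in a scheme of length 2, and the residue theorem imposes additive conditions on the set of curves through a point. These conditions bound the torsion and lead to the equations. For $p=0$ this gives a different proof of the theorem of \cite{MP}.

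The use of these curves and of the ring graded by the torsion goes back to Miyaoka and Reid (\cite{Mi}, \cite{Re1}, \cite{Re2}). Godeaux surfaces were studied as inseparable quotients by Lang and Liedtke (\cite{La}, \cite{Li}). The double cover with trivial dualizing sheaf that underlies types C1 and C2 comes from Ekedahl's analysis of $H^1(-K)$ in \cite{Ek}. We keep the hypothesis $p_g=0$ of \cite{MP} throughout, so surfaces with nonreduced Picard scheme are not considered.

Section 2 collects the tools. The classification is stated in \S3, where the five families are constructed. Moduli, liftings and the fundamental group are the subject of \S4. The classification is proved in \S5, which does not depend on \S4.

\medskip
\noindent{\bf Notation.} The ground field $k$ is algebraically closed of characteristic $p\ge0$, and $\Z_m=\Z/m\Z$. We put $p_g=h^2(\OO)$, $q=h^1(\OO)$ and $\chi=1-q+p_g$. For a surface of general type $p_g=0$ implies $q=0$, since $\chi>0$ (see \cite{GSZ} for $p>0$). Line bundles are often written additively, and $\equiv$ is numerical equivalence.

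\section{Set-up and preliminaries}

Let $S$ be a numerical Campedelli surface, $X$ its canonical model and $K=K_X$. The group $T=\Tors S$ is finite because $q=0$. In this section we assume that its order $n$ is at least 9. Since $X$ has rational double points, the elements of $T$ come from line bundles on $X$, and cohomology can be computed on either surface. Put
\[R_{m,t}=H^0(X,mK+t),\qquad t\in T.\]
By Riemann--Roch, $\chi(mK+t)=1+m(m-1)$. Hence $R_{m,t}\ne0$ if $m\ge1$ and $(m,t)\ne(1,0)$. For each $t\ne0$ we fix a nonzero $x_t\in R_{1,t}$ and call its divisor $C_t$.

\begin{thm}[{\cite[Theorem II.1.7]{Ek}} for $p>0$; classical for $p=0$]\label{ek}
A minimal surface of general type $Y$ has $H^1(-K_Y)=0$, except possibly when $p=2$ and $\chi(\OO_Y)\le1$.
\end{thm}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] Two distinct effective Cartier divisors on $X$ that are numerically equivalent to $K$ have no common component.
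\item[(ii)] $H^1(-mK-t)=0$ if $m\ge1$ and $(m,t)\ne(1,0)$. In particular $\dim R_{2,t}=3$ for $t\neq0$.
\item[(iii)] If $H^1(-K)=0$, then $H^1(mK+t)=0$ for all $m\in\Z$ and $t\in T$, and $R_{1,t}=kx_t$ for $t\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write the pull-backs to $S$ as $A+B$ and $A+B'$, where $B,B'>0$ have no common component. Then $B^2=BB'\ge0$, so $K_SB>0$ by the index theorem. If $K_SB=1$, then $B^2$ is odd and $2B^2\le1$, which is impossible. So $K_SA=0$, and $A$ is contracted on $X$.

(ii) A divisor $D\in|mK_S+t|$ is nef and big, hence 1-connected. Thus $h^0(\OO_D)=1$, and $q=0$ gives $H^1(-D)=0$.

(iii) Suppose that $R_{1,t}$ contains independent sections $e,e'$. Then $e^2,ee',e'^2$ is a basis of $R_{2,2t}$. For $a\ne0,\pm t$, the section $x_{t+a}x_{t-a}$ is therefore a product of two elements of $R_{1,t}$, contrary to (i). Hence $H^1(K+t)=0$ for all $t$. The rest follows from (ii) and Serre duality.
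\end{proof}

For distinct nonzero $a,b\in T$, the scheme $Z_{ab}=C_a\cap C_b$ thus has length~2.

\begin{lem}\label{res}
Let $Z=Z_{ab}$, and let $P+Q$ be its cycle (possibly $P=Q$).
\begin{enumerate}
\item[(i)] If $H^1((m-2)K+s-a-b)=0$, the elements of $R_{m,s}$ vanishing on $Z$ are those of $x_aR_{m-1,s-a}+x_bR_{m-1,s-b}$. In particular $x_c|_Z\ne0$ for $c\notin\{0,a,b\}$, provided that $c\ne a+b$ or $H^1(-K)=0$.
\item[(ii)] The image of $R_{3,a+b}$ in $H^0(\OO_Z(3K+a+b))$ contains no nonzero $\OO_Z$-submodule. In particular it has dimension at most 1.
\item[(iii)] If $x_c(P)=0$ and $x_c|_Z\ne0$, then $Q$ is a base point of $|2K+a+b-c|$.
\item[(iv)] If $H^1(-K)=0$ and $s\notin\{a,b,a+b\}$, the restriction of $R_{2,s}$ to $Z$ has dimension 1.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (i) and (iv) follow from Lemma~\ref{basic} and the Koszul sequence
\[0\to\OO_X(-2K-a-b)\to\OO_X(-K-a)\oplus\OO_X(-K-b)\to\mathcal I_Z\to0.\]
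By adjunction $\omega_Z=\OO_Z(3K+a+b)$, and the trace map is the composition $H^0(\omega_Z)\to H^1(\mathcal I_Z(3K+a+b))\to H^2(K)$. It kills the image of $R_{3,a+b}$, and by duality it kills no nonzero submodule. This gives (ii). In (iii), $x_c|_Z$ spans a submodule of length 1 supported at $Q$. If $e\in R_{2,a+b-c}$ had $e(Q)\ne0$, the same would hold for $ex_c|_Z$, contrary to (ii).
\end{proof}

For a point $P\in X$ we set
\[I(P)=\{t\ne0: x_t(P)=0\},\qquad J(P)=\{t\ne0:x_t(P)\ne0\}.\]

\begin{lem}\label{smooth}
If $|I(P)|\ge n/2-1$, then $X$ is smooth at $P$.
\end{lem}
\begin{proof}
Suppose that $P$ is singular, with fundamental cycle $N$. For $a\in I(P)$, the pull-back of $C_a$ is $N+F_a$, with $F_a>0$, $F_a^2=0$ and $K_SF_a=2$. Let $A$ be the common part of $F_a$ and $F_b$, for $a\ne b$. The proof of Lemma~\ref{basic}(i) shows that $A$ consists of $(-2)$-curves and that $0\le(F_a-A)^2=2NA+A^2$. As $NA\le0$, we get $A=0$. So the $F_a$ are pairwise disjoint.

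Their differences are torsion, so they lie in fibres of a fibration, whose base is $\pp^1$ since $q=0$. A nonzero effective divisor of square 0 has positive even canonical degree. By Zariski's lemma, each $F_a$ is therefore connected and indivisible, and $mF_a$ is a fibre for an integer $m$ independent of $a$. We have $m\ge2$ because the $F_a$ are not linearly equivalent. With $r=|I(P)|\ge4$, the differences $F_a-F_b$ generate a subgroup $\Z_m^{r-1}$ of $T$. This is incompatible with $9\le n\le 2r+2$.
\end{proof}

We use the following form of Bertini's theorem, valid for all $p$.

\begin{lem}\label{bertini}
Let $\psi\colon U\to\pp^N$ be a morphism from a smooth variety. Assume that $U$ is a finite union of locally closed sets $U_j$ such that $d\psi$ has rank at least $\dim U_j$ at each point of $U_j$. Then the preimage of a general hyperplane is smooth.
\end{lem}
\begin{proof}
The pairs consisting of a point of $U_j$ and a hyperplane whose preimage is singular there form a set of dimension at most $N-1$.
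\end{proof}

\section{The classification}

Our main result is the following. The types are defined in this section, and the proof is completed in \S5.

\begin{thm}\label{main}
Let $S$ be a numerical Campedelli surface over $k$ with $|\Tors S|\ge9$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\Tors S\cong\Z_9$ and $S$ is of type A;
\item[(ii)] $\Tors S\cong\Z_3^2$ and $S$ is of type B1 or B2;
\item[(iii)] $p=2$, $\Tors S\cong\Z_2^4$ and $S$ is of type C1 or C2.
\end{enumerate}
Conversely, the surfaces of each type are numerical Campedelli surfaces with the stated torsion group. Types A, B1 and B2 exist in every characteristic, and types C1 and C2 exist in characteristic 2.
\end{thm}

\subsection{A common construction for types A and B}\label{common}
Let $T$ be an abelian group of order 9, let $H=\langle h\rangle$ have order 3, and let $a\notin H$. If $T=\Z_9$ we take $a=1$ and $h=3$. Consider $\pp^7$ with coordinates $x_t$, $t\in T\setminus\{0\}$, where $x_t$ has \emph{weight} $t$. The weights define an action of $G=\Spec k[T]$, which is $\mu_9$ or $\mu_3^2$. We rename the coordinates:
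\[u=x_h,\quad v=x_{-h},\quad y_i=x_{a+ih},\quad z_i=x_{-a+ih}\qquad(i\in\Z_3).\]
Let $\tau$ be a symbol with $\tau^3=1$, and put $y=\sum y_i\tau^i$ and $z=\sum z_i\tau^i$. For any expression $e=\sum e_i\tau^i$, its adjoint is
\[e^\#=\sum_i(e_i^2-e_{i+1}e_{i-1})\tau^{-i}.\]
It satisfies $ee^\#=N(e):=e_0^3+e_1^3+e_2^3-3e_0e_1e_2$ and $e^{\#\#}=N(e)e$. Comparing coefficients of $1,\tau,\tau^2$, each row of the following table gives nine quadrics, one of each weight. They define a $G$-invariant scheme $W\subset\pp^7$.
\begin{equation}\label{eqs}
\begin{array}{llllll}
\text{A:}&T=\Z_9,&y^\#=uz,&z^\#=vy,&yz=uv;&\\
\text{B1:}&T=\Z_3^2,&y^\#=dz,&z^\#=dy,&yz=d^\#,&d=u\tau+v\tau^2;\\
\text{B2:}&T=\Z_3^2,&y^\#=dz,&z^\#=dy,&yz=d^\#,&d=u\tau.
\end{array}
\end{equation}
Let $k[W]$ be the quotient of the polynomial ring by these quadrics.

\begin{lem}\label{W}
The ring $k[W]$ is free over $k[u,v,y_0,z_0]$ and Gorenstein, with Hilbert series $(1+4s+s^2)/(1-s)^4$. If $p\ne3$, then $W$ is respectively $\pp^1\times\pp^1\times\pp^1$, the flag variety of $\pp^2$, or the cone over a smooth del Pezzo surface of degree 6.
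\end{lem}
\begin{proof}
Let $p\neq3$. Evaluating $\tau$ at the cube roots of unity $\omega^i$ turns $y,z,d$ into triples $(\alpha_i),(\beta_i),(\delta_i)$, and $y^\#$ into $(\alpha_2\alpha_3,\alpha_1\alpha_3,\alpha_1\alpha_2)$. In case A we get the equations of the Segre embedding. In the other cases we get the $2\times2$ minors of
\[\begin{pmatrix}\delta_1&\alpha_3&\beta_2\\ \beta_3&\delta_2&\alpha_1\\ \alpha_2&\beta_1&\delta_3\end{pmatrix},\]
with $\sum\delta_i=0$ for B1 and $\delta_i=\omega^iu$ for B2. This proves the last assertion.

Now work over $\Z$. Modulo $u,v,y_0,z_0$ the quadrics become, up to sign,
\[y_1^2,\ y_1y_2,\ y_2^2,\ z_1^2,\ z_1z_2,\ z_2^2,\ y_1z_1,\ y_2z_2,\ y_1z_2+y_2z_1.\]
So $1,y_1,y_2,z_1,z_2,y_1z_2$ generate $\Z[W]$ over $\Z[u,v,y_0,z_0]$. They form a basis, because over $\C$ we have a threefold of degree 6. Over any field the displayed quadrics define an Artinian ring with one-dimensional socle, so $k[W]$ is Gorenstein.
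\end{proof}

Let $W^\circ\subset W$ be the open set where $G$ acts freely. A point lies in $W^\circ$ exactly when the differences of the weights of its nonzero coordinates generate $T$. Let $\Lambda\subset k[W]$ be the space of cubics of weight 0. Suppose that $f\in\Lambda$ cuts out a surface $V\subset W^\circ$, and that $X=V/G$ has at most rational double points. We then say that the minimal resolution $S$ of $X$ is \emph{of type A, B1 or B2}, according to the row of \eqref{eqs}. Over $\C$ the three threefolds, and hence the three types, are those of \cite{MP}.

\begin{prop}\label{converse}
Such an $S$ is a numerical Campedelli surface with canonical model $X$, and $T\subset\Tors S$.
\end{prop}
\begin{proof}
By Lemma~\ref{W}, $V$ has degree 18, $\omega_V=\OO_V(1)$, $h^0(\OO_V)=1$, $h^1(\OO_V)=0$ and $\chi(\OO_V)=9$. The map $\pi\colon V\to X$ is a $G$-torsor. So $\pi^*\omega_X\cong\omega_V$, and $\pi_*\OO_V=\bigoplus M_t$ for a homomorphism $t\mapsto M_t$ from $T$ to $\Pic X$. This homomorphism is injective since $h^0(\OO_V)=1$. It follows that $K_X$ is ample, $K_X^2=2$, $q=0$ and $\chi(\OO_X)=1$.
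\end{proof}

On the scheme $E=W\cap\{u=v=0\}$ we have $y^\#=z^\#=0$. Hence at every point of $E$
\begin{equation}\label{E}
y_i=\rho^iy_0,\qquad z_i=\rho'^{\,i}z_0,\qquad\text{with }\rho^3=\rho'^{\,3}=1.
\end{equation}
Where $y_0z_0\ne0$, these are identities on the scheme $E$, with $\rho=y_1/y_0$ and $\rho'=z_1/z_0$. The invariant functions on this open subscheme are therefore generated by
\begin{equation}\label{zeta}
\zeta=y_1z_2/(y_0z_0)=\rho/\rho'\quad\text{and}\quad w^{\pm1},
\end{equation}
where $w$ is any weight 0 ratio of a cubic monomial in the $y_i$ to one in the $z_i$.

\subsection{Surfaces of type A}

\begin{prop}\label{exA}
In every characteristic, a general $f\in\Lambda$ defines a surface of type A with $X$ smooth.
\end{prop}
\begin{proof}
The space $\Lambda$ contains $u^3$, $v^3$, $y_i^2y_{i-1}$ and $z_i^2z_{i+1}$, so by \eqref{E} it has no base points. At a point outside $W^\circ$, the weights of the nonzero coordinates lie in one coset of $H$. By \eqref{eqs} and \eqref{E} there are finitely many such points. So the general $V$ is a surface in $W^\circ$.

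The chart $u=1$ of $W$ is the affine space with coordinates $y_0,y_1,y_2$. The action is free off the origin, so the quotient is smooth there. The monomials $y_i^2y_{i-1}$ generate a lattice of index 9, which is thus the lattice of all invariant Laurent monomials. Hence they are coordinates on the quotient where $y_0y_1y_2\ne0$. Where only $y_0$ vanishes, $y_1^2y_0$ and $y_2^2y_1$ are part of a system of local coordinates on the quotient. Where $y_0=y_2=0$, the same holds for $y_1^2y_0$. By cyclic symmetry Lemma~\ref{bertini} applies, and $X$ is smooth where $u\ne0$. The chart $v\ne0$ is symmetric.

At a point of $V\cap E$ we have $y_0z_0\ne0$. On $V\cap E$ the equation $f=0$ makes $w=y_0^2y_2/(z_0^2z_1)$ constant. By \eqref{zeta}, the maximal ideal of the corresponding point of $X$ is generated by
\[\eta=uz_0/y_0^2,\qquad \eta'=vy_0/z_0^2,\qquad \zeta-\zeta_0,\]
for some $\zeta_0\in k$. Put $\zeta'=y_2z_1/(y_0z_0)$. The equations of $W$ give $\zeta\zeta'=(1-\eta)(1-\eta')$ and $1+\zeta+\zeta'=\eta\eta'$. Therefore
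\[\zeta^2+\zeta+1=\eta+\eta'+\eta\eta'(\zeta-1).\]
This eliminates the generator $\eta$, so $X$ is smooth at the point.
\end{proof}

\subsection{Surfaces of type B1 and B2}

\begin{prop}\label{exB}
In every characteristic, in both cases B1 and B2, a general $f\in\Lambda$ defines a surface of that type. The surface $X$ is smooth if $p\ne3$ and has at most nodes if $p=3$.
\end{prop}
\begin{proof}
Taking $d=u\tau+\mu v\tau^2$ gives a family of threefolds, flat by Lemma~\ref{W}, of type B1 for $\mu\ne0$ and of type B2 for $\mu=0$. (Over $\C$ such a degeneration was found by Reid, see \cite[\S3.4]{MP}.) The properties to be proved are open, so it is enough to treat B2. Then $W$ is the cone over $\Sigma=W\cap\{v=0\}$.

The system $\Lambda$ has no base points, since it contains all the $x_t^3$. The chart $u=1$ of $W$ is the hypersurface $N(y)=1$ in the affine space with coordinates $y_0,y_1,y_2,v$. Its non-free points are those where $v$ and two of the $y_i$ vanish. By \eqref{E}, the non-free points with $u=0$ are those where two of $y,z,v$ vanish. Both sets are finite, so the general $V$ is a surface in $W^\circ$.

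If $p\ne3$, then $W^\circ$ is smooth and the cubes $x_t^3$ define an unramified map on each torus orbit of $\pp^7$. By Lemma~\ref{bertini}, the general $V$ is smooth, and so is $X$.

Let $p=3$. Now $N(y)=(y_0+y_1+y_2)^3$ and $W$ is not reduced. We apply Lemma~\ref{bertini} to the map $\psi$ defined by $\Lambda$ on the smooth locus of $W^\circ/G$. There are four kinds of points.

\smallskip
(a) \emph{$u=1$ and at least two $y_i$ are nonzero.} Here $W^\circ/G$ is a line bundle over $\Sigma/G$. In terms of $s_i=y_i^3$ and $s=y_0y_1y_2$, the latter is the surface
\[s^3=s_0s_1s_2,\qquad s_0+s_1+s_2=1,\]
which is smooth where two $s_i$ are nonzero. The space $\Lambda$ contains $1,s_i,s$ and $vy_iz_{1-i}$. Some $y_iz_{1-i}$ is nonzero. This is clear if $y_0y_1y_2\neq0$, because $z\neq0$, and otherwise it follows from $y_iz_{1-i}=y_{i+1}^2y_i-y_i^2y_{i-1}$. So $d\psi$ has rank 3.

\smallskip
(b) \emph{$u=1$, $v\ne0$, and only one $y_i$, say $y_0$, is nonzero.} These points form a curve. The quotient of the affine space has local coordinates $y_0^3$, $v^3$ and unit multiples of $y_1,y_2$. The equation $N(y)=1$ eliminates $y_0^3$. So $W^\circ/G$ is smooth, and $v^3$ shows that $d\psi\neq0$.

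\smallskip
(c) \emph{$u=0$, $v\neq0$, and exactly one of $y,z$ is zero, say $z=0$.} These points also form a curve. Local coordinates on $\pp^7/G$ are $v^3/y_0^3$, the functions $y_i^2/(y_{i+1}y_{i-1})-1$ for $i=0,1$, and unit multiples of $u,z_0,z_1,z_2$. Let $\mm$ be the maximal ideal of the point on $W^\circ/G$. The equations $y^\#=u\tau z$ and $z^\#=u\tau y$ put the second, third and fourth coordinates in $\mm^2$. The equation $\sum y_iz_{-i}=0$ eliminates one of the last three. So $W^\circ/G$ is smooth, and $v^3/y_0^3$ shows that $d\psi\ne0$.

\smallskip
(d) \emph{$u=0$ and $y_0z_0\ne0$.} Again $W^\circ/G$ is a line bundle over $\Sigma/G$. By \eqref{zeta}, $\Sigma/G$ is locally embedded by $\zeta$, $\eta=uz_2/y_0^2$ and $w=y_0^2y_2/(z_0^2z_2)$. With $\zeta'$ as before, we have $\zeta\zeta'=(1-\eta)(1-\eta w)$ and $1+\zeta+\zeta'=0$. So $\Sigma/G$ is locally the surface
\[(\zeta-1)^2=\eta(1+w-\eta w).\]
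Along $\eta=0$ it is smooth, except for a node at $w=-1$. On the reduced surface $\{u=0\}$ in $W^\circ/G$, the functions $w=y_0^3/z_0^3$ and $vy_0z_1/z_0^3$ are coordinates. So $d\psi$ has rank at least 2. The second function also shows that the general $X$ is transversal to the fibre over the node. At the points of that fibre $X\to\Sigma/G$ is \'etale, so $X$ has nodes there.

\smallskip
By Lemma~\ref{bertini}, the general $X$ is smooth everywhere else.
\end{proof}

\subsection{Surfaces of type C1 and C2}\label{ssC}
Let $p=2$. On $k[t_1,\dots,t_4]$ consider the derivation $\pa=\sum t_i^2\,\pa/\pa t_i$. Let $T\cong\Z_2^4$ be the $\F_2$-span of the $t_i$. It is the set of linear forms $t$ with $\pa t=t^2$. For $t\in T$, the operator $\pa_t=\pa+t$ has square zero. Moreover
\begin{equation}\label{exact}
\ker\pa_t=\operatorname{im}\pa_t\quad\text{in all positive degrees.}
\end{equation}
Indeed, we may assume that $t=0$ or $t=t_1$, and the K\"unneth formula reduces the claim to one variable, where it is immediate.

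Let $F$ be a quartic with $\pa F=0$, and let $g\ne0$ and $g'$ be quadrics killed by $\pa_{t_1}$. Consider a surface of one of the forms
\begin{align*}
\text{C1:}\quad&Y=\{F=0\}\subset\pp^3,\\
\text{C2:}\quad&Y=\{g=0,\ w^2+g'w+F=0\}\subset\pp(1,1,1,1,2),
\end{align*}
where in the second case we set $\pa w=t_1w$. Then $\pa$ induces a derivation $\OO_Y\to\OO_Y(1)$. Let $\pi\colon Y\to X$ be the quotient, whose structure sheaf is the kernel of this derivation. If $\pa$ has no zeros on $Y$ and $X$ has at most rational double points, we say that the minimal resolution $S$ of $X$ is \emph{of type C1 or C2}.

\begin{prop}\label{exC}
Such an $S$ is a numerical Campedelli surface with canonical model $X$, with $T\subset\Tors S$ and $h^1(-K_X)=1$. Both types occur with $X$ smooth.
\end{prop}
\begin{proof}
Locally there is a function $\theta$ such that $\pa\theta$ generates $\OO_Y(1)$. The operator $\nabla=(\pa\theta)^{-1}\pa_t$ on $\OO_Y(m)$ satisfies $\nabla^2=0$ and $e=\nabla(\theta e)+\theta\nabla e$. Hence $\OO_Y(m)=\ker\nabla\oplus\theta\ker\nabla$. So $\pi$ is flat of degree 2, and the kernel of $\pa_t$ on $\OO_Y(m)$ is a line bundle on $X$ with pull-back $\OO_Y(m)$. For $m=0$ we get a homomorphism $T\to\Pic X$. It is injective because $\pa_t1=t$. For $m=1$ and $t=0$ we get a line bundle $L$ without sections, and an exact sequence
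\begin{equation}\label{ext}
0\to\OO_X\to\pi_*\OO_Y\xrightarrow{\ \pa\ }L\to0.
\end{equation}
We have $\pi^*(K_X-L)=\omega_Y=\OO_Y$, so $K_X\equiv L$ is ample and $K_X^2=2$. From $h^1(\OO_Y)=0$ and $\chi(\OO_Y)=2$ we obtain $q=0$ and $\chi(\OO_X)=1$. Then $H^2(L)\cong H^2(\OO_Y)\ne0$, so $L=K_X$. Twisting \eqref{ext} by $-K_X$ gives $h^1(-K_X)=1$.

For the existence of C1, note that the zeros of $\pa$ on $\pp^3$ are the 15 points defined over $\F_2$. At any other point there are local parameters $\theta,\theta',\theta''$ such that $\theta^2,\theta',\theta''$ are parameters on the smooth quotient. The quartics killed by $\pa$ include all squares. So they have no base points, and their differentials on the quotient include $d(\theta^2)$. They also include $t_it_jt_l(t_i+t_j+t_l)$, for distinct $i,j,l$. The differentials of these on $\pp^3$ are the $3\times3$ minors of the matrix with rows $(t_i)$, $(t_i^2)$, $(dt_i)$, and they span a space of dimension 2. Thus the system has rank 3 on the quotient, and Lemma~\ref{bertini} applies.

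For C2, put $g_i=t_i(t_i+t_1)$ and $g=\sum_{i=2}^4c_ig_i$, with $c_2,c_3,c_4$ independent over $\F_2$. Then $g=\ell^2+t_1\ell'$, where $\ell=\sum c_i^{1/2}t_i$ and $\ell'=\sum c_it_i$. Also $\pa\ell=\ell''^2$, where $\ell''=\sum c_i^{1/4}t_i$. The forms $t_1,\ell,\ell',\ell''$ are independent, by Moore's determinant. So $\{g=0\}\subset\pp^3$ is a quadric cone, and at its vertex the vector $\pa$ is not in the tangent cone. An invariant local equation of the cone therefore contains the monomial $\theta^2$. Hence the quotient of the cone is smooth also at the vertex.

Let $U\subset\pp(1,1,1,1,2)$ be the threefold $\{g=0\}$, with the point $t_1=\dots=t_4=0$ and the zeros of $\pa$ removed. These zeros are the eight points with $w=0$ over the $\F_2$-points with $t_1\ne0$. By the above, the quotient of $U$ is smooth. The system spanned by $w^2$, the $g_iw$ and the quartics killed by $\pa$ has no base points, and it has rank 3 on this quotient. Indeed, over a point not defined over $\F_2$, the quartics give the base directions, and some $g_i$ is nonzero, so that $g_iw$ gives the fibre direction. Over the remaining points we set $t_1=1$, and then $w^2,g_2w,g_3w,g_4w$ are local coordinates on the quotient of the ambient space. Lemma~\ref{bertini} applies again.
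\end{proof}

\section{Geometry and moduli}

In this section we draw some consequences of Theorem~\ref{main}.

\subsection{Moduli and liftings}

\begin{thm}\label{moduli}
\begin{enumerate}
\item[(i)] In every characteristic, the surfaces of types A, B1 and B2 form irreducible families with 6, 7 and 6 moduli. For $p=2$, those of type C1 form an irreducible family with 13 moduli.
\item[(ii)] The canonical model of a numerical Campedelli surface with torsion of order 9 in characteristic $p>0$ lifts to the Witt ring of $k$.
\item[(iii)] A surface of type C1 or C2 has no smooth projective lifting over a complete discrete valuation ring of characteristic 0.
\end{enumerate}
\end{thm}
\begin{proof}
(i) For types A and B we have $k[W]/(f)=\bigoplus R_{m,t}$. So $\Lambda/kf=R_{3,0}$ has dimension 7 and $\pp(\Lambda)=\pp^7$. An isomorphism between two of these surfaces induces a monomial transformation of the $x_t$ that preserves the quadrics of $W$. Up to finite groups, we must therefore divide $\pp(\Lambda)$ by the connected group of diagonal transformations preserving $W$. By \eqref{eqs}, such a transformation multiplies all $y_i$ by one scalar $\sigma$ and all $z_i$ by one scalar $\sigma'$.

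In case A these are arbitrary, and $u,v$ are multiplied by $\sigma^2/\sigma'$ and $\sigma'^2/\sigma$. In case B1 the transformation is scalar. In case B2 it is scalar up to a rescaling of $v$. Modulo scalars the groups have dimension $1,0,1$. The first and third act nontrivially on $\pp(\Lambda)$, as one sees on $u^3$ and $v^3$. This gives 6, 7 and 6 moduli.

For type C1, the pair $(Y,\pa)$ is the cover attached in \S\ref{sschar2} to the extension \eqref{ext}, whose class spans $H^1(-K_X)$. So $X$ determines $F$ up to scalars and $\mathrm{GL}_4(\F_2)$. By \eqref{exact}, the quartics killed by $\pa$ form a space of dimension $20-10+4=14$.

(ii) The ring $\Z[W]$ is flat over $\Z$. Lift the coefficients of $f$ and take $\Proj$ of the weight 0 part of the quotient ring.

(iii) Since $p_g=q=0$, line bundles on $S$ lift uniquely. The geometric generic fibre would be a numerical Campedelli surface in characteristic 0 with at least 16 torsion classes, contrary to Theorem~\ref{main}.
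\end{proof}

\subsection{The algebraic fundamental group}

The next proof adapts the complex arguments of \cite{Be} and \cite{Re2}. Its last step is modelled on the exclusion of the dihedral group of order 8 in \cite{MPR}. In place of uniform position we use the theorem of Hou, Leung and Xiang (\cite{HLX}; see \cite[Theorem 2]{BSZ}): if $M$ is a nonzero subspace of a finite separable field extension with no intermediate fields, then the span $M^2$ of the products is the whole field or has dimension at least $2\dim M-1$.

\begin{thm}\label{pi1}
Let $S$ be any numerical Campedelli surface over $k$. Then $|\pionealg(S)|\le9$. Equality holds if and only if $p\ne3$ and $S$ is of type A, B1 or B2, and then $\pionealg(S)\cong\Tors S$.
\end{thm}
\begin{proof}
Since $q=0$, an abelian finite quotient of $\pionealg(S)$ has order prime to $p$ (if $p>0$), and its dual embeds in $\Tors S$. For $p\ne3$, the cover $V\to X$ of \S\ref{common} is connected and \'etale. By Theorem~\ref{main}, it only remains to exclude a connected \'etale Galois cover $Y\to S$ whose group $\Gamma$ has order $r\ge10$.

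Such a $Y$ has $K_Y^2=2r$, $\chi(\OO_Y)=r$ and $p_g(Y)\ge r-1$. If a subgroup of $\Gamma$ preserves a closed subscheme $Z$, its order divides $\chi(\OO_Z)$.

\smallskip\noindent{\bf Step 1.} \emph{There is no $\Gamma$-invariant fibration $Y\to B$ whose fibre $F$ has $K_YF\le2$.} Otherwise $\chi(\OO_F)=-1$, so $\Gamma$ acts freely on $B$. Then $B/\Gamma$ has positive genus, contrary to $q(S)=0$.

It follows that the image $\Sigma$ of the canonical map $\varphi$ of $Y$ is a surface. Indeed, if the moving part of $|K_Y|$ were numerically $mF$ for a pencil $F$, then $m\ge r-2$. This would give $K_YF\le2$, and $F^2=0$ by the index theorem.

The base ideal of $|K_Y|$ comes from $S$. So $\deg\varphi\cdot\deg\Sigma$ is a multiple of $r$. It is at most $2r$, with equality only if $|K_Y|$ is free. As $\deg\Sigma\ge r-3$, the pair $(\deg\varphi,\deg\Sigma)$ is $(1,r)$, $(2,r)$ or $(1,2r)$.

\smallskip\noindent{\bf Step 2.} \emph{The case $\deg\Sigma=r$.} Let $\Sigma'$ be the minimal resolution of the normalization of $\Sigma$, and let $C$ be the pull-back of a general hyperplane section. The curve $C$ is integral and $h^0(\OO_C(C))\ge r-2>r/2+1$. By Clifford's theorem and Riemann--Roch, $p_a(C)\le3$. Hence $K_{\Sigma'}C\le4-r<0$, and $\Sigma'$ is ruled. In particular $\varphi$ is not birational, so it is a morphism of degree 2.

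If $\Sigma'$ is irrational, then $K_{\Sigma'}^2\le0$, so $(K_{\Sigma'}+C)^2\le8-r<0$. Thus $K_{\Sigma'}+C$ is negative on an extremal ray. By minimality of the resolution, this ray is not spanned by a $(-1)$-curve. So $\Sigma'$ is a $\pp^1$-bundle whose fibres map to lines. The ruling is $\Gamma$-invariant, and its pull-back to $Y$ contradicts Step 1.

If $\Sigma'$ is rational, each $\gamma\in\Gamma$ has a fixed point on it, by the Lefschetz formula for coherent cohomology. So $\gamma$ preserves a fibre of the map from $Y$ to the normalization of $\Sigma$. The reduced fibre has at most two connected components. Each is a point or a tree of $(-2)$-curves, so it has $\chi(\OO)=1$. Hence $\gamma^2=1$, and $\Gamma\cong\Z_2^j$ with $j\ge4$. Then $p\ne2$ and $\Z_2^4\subset\Tors S$, contrary to Theorem~\ref{main}.

\smallskip\noindent{\bf Step 3.} \emph{The case $\deg\Sigma=2r$.} Put $U=H^0(K_Y)$ and $e=\dim U$. The generic linear section of $\Sigma$ of codimension 2 is the spectrum of a separable field extension of degree $2r$. Its Galois group is doubly transitive, since the variety of linear sections with two distinct marked points is irreducible. So there are no intermediate fields. The linear forms span a subspace of dimension $e-2$ of this field. By the theorem recalled above and the usual hyperplane section inequalities, the image of $S^2U\to H^0(2K_Y)$ has dimension at least
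\[e+(e-1)+\min\{2r,\,2e-5\}.\]
By Theorem~\ref{ek}, $h^0(2K_Y)=3r$. This forces $r=10$ and $e=9$, so that $q(Y)=0$ and $S^2U\to H^0(2K_Y)$ is onto. By Theorem~\ref{main}, $\Gamma$ is not cyclic. So it is dihedral, and $p\ne2$. Let $\epsilon$ be its sign character.

We claim that $U\cong k[\Gamma]/k$. For $p\ne5$ this is the usual character computation for a free action. Let $p=5$. The indecomposable $k[\Gamma]$-modules are uniserial of length at most 5, with composition factors alternately $1$ and $\epsilon$, and those of length 5 are the projective ones. The \v Cech complex of $K_Y$ for a cover by three invariant affine open sets gives an exact sequence
\[0\to U\to P^0\to P^1\to P^2\to k\to0\]
with the $P^i$ projective. So $U$ is the sum of a projective module and the third syzygy of $k$. The latter has length 4 and trivial top. The invariants of an involution $\sigma$ on $U$ have dimension $p_g(Y/\sigma)=4$, so the projective summand has top $\epsilon$. This proves the claim.

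The permutation module $S^2k[\Gamma]$ has three free orbits, and five orbits with stabilizer of order 2. It is the direct sum of $k[\Gamma]$ and $S^2U$. So the $\epsilon$-eigenspace of $S^2U$ has dimension 2. The module $H^0(2K_Y)$ is projective, because the higher cohomology of $2K_Y$ vanishes. Hence it is a direct summand of $S^2U$. But its $\epsilon$-eigenspace is $H^0(2K_S+t)$ for a class $t$ of order 2, and this has dimension at least 3, a contradiction.
\end{proof}

\section{Proof of the classification}

We return to the notation of \S2, with $n=|T|\ge9$. In \S\S\ref{ssbound} and \ref{sseq} we assume that $H^1(-K)=0$. The remaining case is treated in \S\ref{sschar2}.

\subsection{The order of the torsion group}\label{ssbound}
Call a point $P\in X$ \emph{special} if $|I(P)|\ge3$. For distinct $a,b\in I(P)$, let $P_{ab}$ be the point such that the cycle of $Z_{ab}$ is $P+P_{ab}$.

\begin{lem}\label{special}
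\begin{enumerate}
\item[(i)] If $P\ne Q$, then $|I(P)\cap I(Q)|\le2$.
\item[(ii)] If $a,b,c\in I(P)$ are distinct, then $a+b-c\notin J(P_{ab})+J(P_{ab})$.
\item[(iii)] If $P$ is special, then so is every $P_{ab}$, and $|I(P)|\ge n/2-1$.
\item[(iv)] If $P$ is special, there is $a\in I(P)$ such that the points $P_{ab}$, for $b\in I(P)\setminus\{a\}$, are pairwise distinct.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{res}(i) and (iii). By (ii), the sets $J(P_{ab})$ and $(a+b-c)-J(P_{ab})$ are disjoint. So $|J(P_{ab})|\le n/2$ and $|I(P_{ab})|\ge n/2-1>3$. Since $P=(P_{ab})_{ab}$, this gives (iii).

By Lemma~\ref{smooth}, a special point $P$ is smooth. Since $C_aC_b=2$, at most one of the curves $C_a$ is singular at $P$. Choose $a\in I(P)$ with $C_a$ smooth at $P$. If $P_{ab}=P_{ac}$, then $Z_{ab}=Z_{ac}$, and Lemma~\ref{res}(i) gives $b=c$.
\end{proof}

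\begin{prop}\label{four}
If there is a special point $P$, then $n=9$ and $|I(P)|=4$.
\end{prop}
\begin{proof}
First let $n=10$ or $12$, and call a special point $Q$ \emph{small} if $|I(Q)|=n/2-1$. Write a small point as $Q=Q'_{ab}$, with $Q'$ special. For each $c\in I(Q')\setminus\{a,b\}$, the set $(a+b-c)-J(Q)$ is the complement of $J(Q)$ in $T$. So $J(Q)$ is invariant under translation by the differences of these elements $c$. Its stabilizer thus has order at least $n/2-3$, and this order divides $n/2$. Hence the stabilizer contains the subgroup of order 5 if $n=10$, and the subgroup of order 3 if $n=12$. Since $0\notin J(Q)$, the nonzero elements of this subgroup lie in $I(Q)$. So there is at most one small point if $n=10$, by Lemma~\ref{special}(i). There are at most two if $n=12$, because two of the curves meet in at most two points.

Now let $n\geq 9$ be arbitrary, and suppose that $|I(P)|\ge5$. Lemma~\ref{special}(iv) gives four distinct special points $Q_j=P_{ab_j}$ on $C_a$. The sets $I(Q_j)\setminus\{a\}$ lie in $T\setminus\{0,a\}$, and any two share at most one element. Therefore
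\begin{equation}\label{count}
|I(Q_1)|+\dots+|I(Q_4)|\le n+8.
\end{equation}
By Lemma~\ref{special}(iii) and the first paragraph, the left side is at least $19$, $20$, $22$ for $n=10,11,12$ respectively, and at least $2n-4$ for $n\ge13$. Each of these contradicts \eqref{count}.

For $n=9$ we use Kneser's theorem (\cite[Theorem 1]{BSZ}): either $|J+J|\ge2|J|-1$, or $J+J$ is invariant under a nonzero subgroup. A set $J\subset T$ of four elements meets at least two cosets of any subgroup of order 3, so in the second case $J+J=T$. In both cases $|J+J|\ge7$. But $J(Q_j)+J(Q_j)$ misses at least three elements, by Lemma~\ref{special}(ii). So $|J(Q_j)|\le3$ and $|I(Q_j)|\ge5$, which again contradicts \eqref{count}.

Thus every special point has $|I(P)|=4$, and $n\le10$. If $n=10$, Lemma~\ref{special}(iv) gives three small points, which is impossible.
\end{proof}

\begin{prop}\label{nine}
We have $n=9$.
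\end{prop}
\begin{proof}
Suppose that $n\ge10$, so that there are no special points. Choose distinct nonzero $a,b\in T$, with $b\notin2T$ if $n$ is even. For $n=10$ and $n=11$, where $T=\Z_n$, take $a=1$ and $b=-1$. Put $Z=Z_{ab}$ and
\[\Omega=\{c\in T:\ c,\,c+a\notin\{0,a,b\}\}.\]
For $c\in\Omega$, the ratio $\rho_c=x_{c+a}/x_c$ generates $\OO_Z(a)$. By Lemma~\ref{res}(iv), $\rho_c$ and $\rho_{c'}$ are proportional over $k$ whenever $c+c'\notin\{0,b-a,b\}$. In this case we call $c$ and $c'$ \emph{linked}.

If $n\ge11$, then $|\Omega|\ge7$, so any two elements of $\Omega$ are linked to a common one. If $n=10$, then $\Omega=\{2,\dots,7\}$; here 2 is linked to $3,4,5$, and 5 is linked to $6,7$. So in all cases the $\rho_c$ are all proportional.

The equation $2c=b$ has at most one solution. So we can choose $c\notin\{0,\pm a,b,b\pm a\}$ with $2c\ne b$. Then $c$ and $c'=b-c$ are distinct elements of $\Omega$. By Lemma~\ref{res}(i) there are scalars $\lambda,\mu$ with
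\[x_{c+a}x_{c'}-\lambda x_cx_{c'+a}=\mu x_ax_b,\]
and $\mu\ne0$ by Lemma~\ref{basic}(i). Every point of $Z_{cc'}$ therefore lies on $C_a$ or $C_b$, and is special. This is a contradiction.
\end{proof}

\subsection{The equations when the order is 9}\label{sseq}

\begin{lem}\label{goodh}
There is $h\in T$ of order 3 such that $Z_{h,-h}$ contains no special point.
\end{lem}
\begin{proof}
Let $h$ have order 3, let $P+Q$ be the cycle of $Z_{h,-h}$, and suppose that $c\in I(P)\setminus\{\pm h\}$. By Lemma~\ref{special}(ii), $-c\notin J(Q)+J(Q)$. As $-c=4c+4c$, we get $4c\in I(Q)$.

If $T=\Z_9$, we repeat this argument, exchanging $P$ and $Q$ each time. We find $c,7c,4c\in I(P)$, so $|I(P)|\ge5$, contrary to Proposition~\ref{four}.

Let $T=\Z_3^2$. Then $c\in I(Q)$, so $P=Q$ by Lemma~\ref{special}(i). Since $-c=(c+h)+(c-h)$, one of $c\pm h$ lies in $I(P)$. Hence
\begin{equation}\label{IP}
I(P)=\{h,-h,e+h,e-h\}\quad\text{for some }e\notin\langle h\rangle.
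\end{equation}
We show that $Z_{e,-e}$ contains no special point. Put $Q_+=P_{h,e+h}$. By Lemma~\ref{special}(ii), neither $e$ nor $0$ lies in $J(Q_+)+J(Q_+)$. The first fact gives $-e\in I(Q_+)$, so $Q_+\ne P$. Then $e-h\in J(Q_+)$ by Lemma~\ref{special}(i), and the second fact gives $h-e\in I(Q_+)$. Thus $I(Q_+)=\{-e\}\cup(h+\langle e\rangle)$. By symmetry there is a point $Q_-$ with $I(Q_-)=\{-e\}\cup(-h+\langle e\rangle)$.

Suppose that $P'\in Z_{e,-e}$ is special. By \eqref{IP}, with $e$ in place of $h$, the set $I(P')$ consists of $\pm e$ and two elements of one of the cosets $\pm h+\langle e\rangle$. So $P'$ is distinct from $Q_+$ and $Q_-$, and shares three indices with one of them. This contradicts Lemma~\ref{special}(i).
\end{proof}

Fix such an $h$, put $Z=Z_{h,-h}$, and use the notation $H,a,u,v,y_i,z_i$ of \S\ref{common}. Thus the $y_i$ and $z_i$ vanish nowhere on $Z$. Decomposing $T$ into cyclic groups, we give $\bigoplus_t\OO_X(t)$ its usual algebra structure. Then $R=\bigoplus_{m\ge0,\,t}R_{m,t}$ is a ring, and $\Proj R\to X$ is a $G$-torsor.

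By Lemma~\ref{res}(i) and the Koszul sequence, $u,v$ is a regular sequence in $R$, and $\bar R=R/(u,v)$ embeds in $\bigoplus H^0(\OO_Z(mK+t))$.

\medskip\noindent{\bf Step 1: nine quadrics.}
Let $c\notin H$. By Lemma~\ref{res}(iv), we have $x_c^2=\kappa_cx_{c+h}x_{c-h}$ on $Z$, with $\kappa_c\in k^*$. The product of the $\kappa_c$ over a coset is 1. Choose cube roots of the $\kappa_c$ with product 1 on each coset, and divide the $x_c$ by them. Then all $\kappa_c$ become 1, and \eqref{E} holds on $Z$. The function $\zeta=\rho/\rho'\in H^0(\OO_Z)$ satisfies $\zeta^3=1$, and $y_iz_{j-i}=\zeta^iy_0z_j$ on $Z$.

By Lemma~\ref{res}(i), for $s\in H$ the elements of $R_{2,s}$ that vanish on $Z$ are the multiples of $m_s$, where
\[m_0=uv,\qquad m_h=v^2,\qquad m_{-h}=u^2.\]
Suppose that $\zeta\in k$. Then $y_1z_{j-1}-\zeta y_0z_j$ is a multiple of $m_{jh}$, and it is nonzero by Lemma~\ref{basic}(i). Taking $j=\pm1$, we see that $u$ and $v$ vanish on the nonempty set $\{y_0=y_1=0\}$. This contradicts the choice of $h$.

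So the minimal polynomial of $\zeta$ is a quadratic factor of $\lambda^3-1$. After replacing $y_i$ by $\omega^iy_i$ for a suitable $\omega\in k$ with $\omega^3=1$, we have $1+\zeta+\zeta^2=0$. For $c\notin H$ and $s\in H$ put
\[\alpha_c=x_c^2-x_{c+h}x_{c-h},\qquad \beta_s=\sum_{c\in a+H}x_cx_{s-c}.\]
These all vanish on $Z$. Hence in $R$ there are relations
\begin{equation}\label{rel}
\alpha_c=\lambda_cux_{2c-h}+\mu_cvx_{2c+h},\qquad\beta_s=\nu_sm_s,
\end{equation}
with coefficients in $k$. By Lemma~\ref{basic}(i), $(\lambda_c,\mu_c)\ne(0,0)$.

\medskip\noindent{\bf Step 2: the coefficients.}
For $c\notin H$ and $s\in H$ there is a polynomial identity
\[x_c\beta_s-x_{c+h}\beta_{s-h}=x_{s-c}\alpha_c-x_{s-c+h}\alpha_{c+h}.\]
Substituting \eqref{rel}, and writing $e=s-c$, we get
\begin{multline}\label{syz}
\nu_sm_sx_c-\nu_{s-h}m_{s-h}x_{c+h}
=u(\lambda_cx_ex_{2c-h}-\lambda_{c+h}x_{e+h}x_{2c+h})\\
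+v(\mu_cx_ex_{2c+h}-\mu_{c+h}x_{e+h}x_{2c}).
\end{multline}
The left side lies in $(u,v)^2$, so both brackets vanish on $Z$. By \eqref{E}, the two monomials in each bracket are equal and nonzero on $Z$. Hence $\lambda_c$ and $\mu_c$ depend only on the coset of $c$. Call them $\lambda,\mu$ on $a+H$ and $\lambda',\mu'$ on $-a+H$.

Take $c=a$ in \eqref{syz}. For $s=3a$ the right side is $-\lambda u\alpha_{2a+h}$, and for $s=3a+h$ it is $\mu v\alpha_{2a+h}$. Using \eqref{rel} again, we obtain
\begin{align*}
\nu_{3a}m_{3a}x_a-\nu_{3a-h}m_{3a-h}x_{a+h}&=-\lambda u(\lambda'ux_{4a+h}+\mu'vx_{4a}),\\
\nu_{3a+h}m_{3a+h}x_a-\nu_{3a}m_{3a}x_{a+h}&=\mu v(\lambda'ux_{4a+h}+\mu'vx_{4a}).
\end{align*}
We may compare the coefficients of $u^2,uv,v^2$, since these form a basis of $(u,v)^2/(u,v)^3$ over $\bar R$.

If $T=\Z_9$, then $3a=h$, and the comparison gives
\[\nu_h=\nu_{-h}=0,\qquad\lambda\lambda'=\mu\lambda'=\mu\mu'=0,\qquad\nu_0=\lambda\mu'.\]
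So $\mu=\lambda'=0$ and $\lambda\mu'\ne0$. After rescaling $u$ and $v$, the relations \eqref{rel} are the equations A of \eqref{eqs}.

If $T=\Z_3^2$, then $3a=0$, and the comparison gives
\[\nu_0=-\lambda\mu'=-\mu\lambda',\qquad\nu_h=\mu\mu',\qquad\nu_{-h}=\lambda\lambda'.\]
So $(\lambda',\mu')=\sigma(\lambda,\mu)$ for some $\sigma\ne0$. Dividing all the $z_i$ by a cube root of $\sigma$, we may assume that $\sigma=1$. Then \eqref{rel} reads
\[y^\#=dz,\qquad z^\#=dy,\qquad yz=d^\#,\qquad\text{with }d=\lambda u\tau+\mu v\tau^2.\]
Replacing $h$ by $-h$ if necessary, we have $\lambda\ne0$. Rescaling $u$ and $v$ gives the equations B1 if $\mu\ne0$, and the equations B2 if $\mu=0$.

\medskip\noindent{\bf Step 3: the cubic.}
We now have a homomorphism $k[W]\to R$. To prove that it is onto, it suffices to show that each $\bar R_{m,t}$ with $m\ge2$ is spanned by monomials in the $y_i$ and $z_i$.

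If a monomial $M$ involves both kinds of variables, then $\zeta M$ is also the restriction of a monomial. Since $\zeta\notin k$, the two span $H^0(\OO_Z(mK+t))$. This settles every $(m,t)$ except for $m=2$, $t\notin H$, and for $m=3$, $t\in H$. In the first case $\bar R_{2,t}$ has dimension 1 and contains a nonzero square. In the second case, let $M_y$ and $M_z$ be cubic monomials of weight 0 in the $y_i$ and in the $z_i$ respectively. By Lemma~\ref{res}(ii), $M_y$ spans $\bar R_{3,0}$, and $M_y=\kappa M_z$ on $Z$ with $\kappa\in k^*$. In weight $\pm h$, the monomials $\rho^{\pm1}M_y$ and $\rho'^{\pm1}M_z$ have ratio $\kappa\zeta^{\pm1}\notin k$, so they span. Thus $k[W]\to R$ is onto.

Its kernel contains an element $f\in\Lambda$ congruent to $M_y-\kappa M_z$ modulo $(u,v)$. By \eqref{E}, $f$ has finitely many zeros on $E$. So $V=W\cap\{f=0\}$ is a surface, and $f$ is a nonzerodivisor in the Cohen--Macaulay ring $k[W]$. By Lemma~\ref{W}, the graded pieces of $k[W]/(f)$ have dimensions $1$, $8$, and $9(1+m(m-1))$ for $m\ge2$. These are also the dimensions for $R$. Hence $R=k[W]/(f)$, so $V\subset W^\circ$ and $X=V/G$. Therefore $S$ is of type A if $T=\Z_9$, and of type B1 or B2 if $T=\Z_3^2$.

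\subsection{The case $H^1(-K)\ne0$}\label{sschar2}
By Theorem~\ref{ek}, $p=2$. We show that this case gives types C1 and C2.

\medskip\noindent{\bf Step 1: the double cover} (cf.\ \cite{Ek}).
Let $(b_{ij})$ be a cocycle representing a nonzero class in $H^1(-K)$. Since $H^1(-2K)=0$, we can write $b_{ij}^2=\gamma_i+\gamma_j$, with local sections $\gamma_i$ of $-2K$. The subschemes $\theta_i^2=\gamma_i$ of the total space of $-K$ glue, by $\theta_i=\theta_j+b_{ij}$, to a flat double cover $\pi\colon Y\to X$ with $\pi_*\OO_Y/\OO_X=K$. So $Y$ is Gorenstein and $\omega_Y=\OO_Y$. It is integral: otherwise the $\gamma_i$ would be squares, by normality of $X$, and $(b_{ij})$ would be a coboundary.

Put $\OO_Y(1)=\pi^*K$ and $\mathcal R=\bigoplus H^0(\OO_Y(m))$. The operators $\pa/\pa\theta_i$ glue to a derivation $\pa\colon\OO_Y\to\OO_Y(1)$ without zeros and with kernel $\OO_X$. It acts on the pull-back of every line bundle on $X$, hence on $\mathcal R$, and $\pa^2=0$.

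For $t\in T$ we have $\chi(\pi^*t)=2$. By duality, $\pi^*t$ or its inverse has a section, so $\pi^*t$ is trivial. Let $e_t$ be a generating section, and write $\pa e_t=\ell_te_t$ with $\ell_t\in\mathcal R_1$. The map $t\mapsto\ell_t$ is additive. It is injective, because $e_t$ descends to $X$ if $\ell_t=0$. Hence $T\cong\Z_2^r$, with $r\ge4$ since $n\ge9$. From now on we write $t$ for $\ell_t$, and we choose $x_t=\pa e_t\in R_{1,t}$. The identity $\pa^2e_t=0$ gives $\pa t=t^2$.

An $\F_2$-basis $t_1,\dots,t_r$ of $T$ is independent over $k$. Indeed, take a shortest relation $\sum c_it_i=0$, with one coefficient equal to 1. Applying $\pa$ and taking square roots gives $\sum c_i^{1/2}t_i=0$. So all the $c_i$ lie in $\F_2$, which is absurd.

\medskip\noindent{\bf Step 2: the $t_i$ have no common zero.}
Suppose that $I(P)=T\setminus\{0\}$. Then $P$ is smooth, by Lemma~\ref{smooth}. Let $P+Q$ be the cycle of some $Z_{ab}$. By Lemma~\ref{res}(i) and (iii), $Q$ is a base point of $|2K+s|$ for all $s\notin\langle a,b\rangle$. So $J(Q)+J(Q)\subset\langle a,b\rangle$, and $|J(Q)|\le4$. But $J(Q)$ is the complement of a subgroup of $T$, so it is empty. By Lemma~\ref{res}(i), it follows that $Q=P$.

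Thus all the $Z_{ab}$ are supported at $P$. Choose $a$ with $C_a$ smooth at $P$, and then $b,c$ such that $a,b,c$ are independent. Then $Z_{ab}=Z_{ac}$, contrary to Lemma~\ref{res}(i).

So the $t_i$ define a finite morphism $\varphi$ from $Y$ onto a nondegenerate surface $\Sigma\subset\pp^{r-1}$, with $\deg\varphi\cdot\deg\Sigma=4$. In particular $\deg\varphi\le2$. The ideal of $\Sigma$ is stable under $\sum t_i^2\,\pa/\pa t_i$.

\medskip\noindent{\bf Step 3: $\deg\varphi=1$.}
The pull-back $C$ of a general hyperplane is an integral curve of arithmetic genus 3, with $\omega_C=\OO_C(1)$. Hence $r-1\le3$, so $r=4$ and $\Sigma$ is a quartic $\{F=0\}$. The conductor ideal of $\varphi$ is isomorphic to $\varphi_*\omega_Y=\varphi_*\OO_Y$. It has a nonzero global section, so it is the unit ideal and $Y\cong\Sigma$.

Write $\pa F=\ell F$, with $\ell$ linear. At an $\F_2$-point, $\pa F$ vanishes by Euler's formula. On the other hand $F$ does not vanish there, because $\pa$ has no zeros on $Y$. So $\ell=0$, and $S$ is of type C1.

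\medskip\noindent{\bf Step 4: $\deg\varphi=2$.}
Now $r=4$ and $\Sigma=\{g=0\}$ is an integral quadric. Write $\pa g=tg$, with $t$ linear. From $\pa^2=0$ we get $\pa t=t^2$, so $t\in T$. By \eqref{exact}, the quadrics killed by $\pa$ are squares, so $t\ne0$, and we may assume that $t=t_1$. By \eqref{exact} again, $g=\pa_t\ell'=\ell^2+t\ell'$ for linear forms $\ell,\ell'$. So $\Sigma$ is a quadric cone.

The sheaf $\mathcal N=\varphi_*\OO_Y/\OO_\Sigma$ is torsion free of rank 1. Away from the vertex $\varphi$ is flat, and $\varphi^*(\omega_\Sigma\otimes\mathcal N^{-1})=\omega_Y$ is trivial. The class group of $\Sigma$ has no torsion, so the double dual of $\mathcal N$ is $\OO_\Sigma(-2)$. Both sheaves have Euler characteristic 1, so $\mathcal N=\OO_\Sigma(-2)$. Hence
\[\mathcal R=k[\Sigma]\oplus k[\Sigma]w\]
for any $w\in\mathcal R_2\setminus k[\Sigma]$.

The kernel of $\pa_t$ on $\mathcal R_2$ is $e_t^{-1}R_{2,t}$, which has dimension 3. If a quadric $g'$ satisfies $\pa_tg'=gm$ with $m$ linear, then $0=\pa_t(gm)=g\,\pa m$, so $m=0$. By \eqref{exact}, the kernel of $\pa_t$ on $k[\Sigma]_2$ therefore has dimension $3-1=2$. So we can choose $w$ with $\pa w=tw$.

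There is a relation $w^2+g'w+F=0$. Applying $\pa$, we find that $g$ divides $\pa_tg'$ and $\pa F$. As we have just seen, this gives $\pa_tg'=0$. If $\pa F=gm$, then $\pa_tm=0$, so $m=\pa_tm'$ by \eqref{exact}. Replacing $F$ by $F+gm'$, we get $\pa F=0$. Thus $S$ is of type C2.

\medskip
This proves the first part of Theorem~\ref{main}. In particular, no torsion group properly contains $\Z_9$, $\Z_3^2$ or $\Z_2^4$. The remaining assertions now follow from Propositions~\ref{converse}, \ref{exA}, \ref{exB} and \ref{exC}.\qed

\begin{thebibliography}{MPR}

\bibitem[BSZ]{BSZ} C. Bachoc, O. Serra, G. Z\'emor, {\em Revisiting Kneser's theorem for field extensions}, arXiv:1510.01354.

\bibitem[Be]{Be} A. Beauville, {\em L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem[Ek]{Ek} T. Ekedahl, {\em Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES {\bf 67} (1988), 97--144.

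\bibitem[GSZ]{GSZ} Y. Gu, X. Sun, M. Zhou, {\em Slope inequalities and a Miyaoka--Yau type inequality}, J. Eur. Math. Soc. {\bf 25} (2023).

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung, Q. Xiang, {\em A generalization of an addition theorem of Kneser}, J. Number Theory {\bf 97} (2002), 1--9.

\bibitem[La]{La} W. E. Lang, {\em Classical Godeaux surface in characteristic 5}, Math. Ann. {\bf 256} (1981), 419--427.

\bibitem[Li]{Li} C. Liedtke, {\em Non-classical Godeaux surfaces}, Math. Ann. {\bf 343} (2009), 623--637.

\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, {\em Numerical Campedelli surfaces with fundamental group of order 9}, J. Eur. Math. Soc. {\bf 10} (2008), 457--476.

\bibitem[MPR]{MPR} M. Mendes Lopes, R. Pardini, M. Reid, {\em Campedelli surfaces with fundamental group of order 8}, Geom. Dedicata {\bf 139} (2009), 49--55.

\bibitem[Mi]{Mi} Y. Miyaoka, {\em On numerical Campedelli surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 113--118.

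\bibitem[Re1]{Re1} M. Reid, {\em Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 25} (1978), 75--92.

\bibitem[Re2]{Re2} M. Reid, {\em Surfaces with $p_g=0$, $K^2=2$}, unpublished manuscript.

\end{thebibliography}

\end{document}
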